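\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\st}{\Sigma_2}
\newcommand{\br}{\mathbf R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\lessapprox}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\ol}{\overline}

\begin{document}

\title[Subprincipal type operators]{A short proof of nonsolvability for subprincipal type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

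\begin{abstract}
We give a short proof of Dencker's theorem that an operator of subprincipal type is not solvable when its reduced subprincipal symbol violates condition $(\Psi)$. An averaging argument selects a bicharacteristic along which the transversal variables can be frozen. The pseudomodes then come from a scalar linear ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the solvability of a classical pseudodifferential operator $P\in\Psi^m_{\mathrm{cl}}(X)$, $\dim X=n$, whose principal symbol $p$ vanishes to order at least two on an involutive manifold $\st$. Local solvability at a compact set means that $Pu=v$ has a distribution solution near that set for all $v$ in a subspace of $C^\infty(X)$ of finite codimension.

When $P$ is of principal type, the criterion is the Nirenberg--Treves condition $(\Psi)$. It forbids $\im ap$ to pass from negative to positive values along an oriented null bicharacteristic of $\re ap$, for any smooth $a\ne0$. Its necessity was proved in \cite{NT} for sign changes of finite order, and in general by Moyer and H\"ormander, see \cite{ho:nec} and \cite[Sect.~26.4]{ho}. The sufficiency is due to Dencker \cite{de:nt}.

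At $\st$ the lower order terms come into play. Mendoza and Uhlmann \cite{MU} showed that sign changes of the imaginary part of the subprincipal symbol can prevent solvability. Dencker treated limits of bicharacteristics in \cite{de:limit}, and the case when the subprincipal symbol dominates in \cite{de:sub}. In \cite{de} he combined the principal and the subprincipal symbol by an inhomogeneous blowup at $\st$. The main result there, \cite[Theorem~2.15]{de}, says that under certain vanishing conditions $P$ is not solvable if the blowup violates $(\Psi)$. More recently, sufficient conditions were given in \cite{de:suff}, and pseudomodes for related semiclassical models were studied in \cite{Bo}.

The only proof of Dencker's theorem that we know of is the original one. It uses the Malgrange preparation theorem in an inhomogeneous calculus, minimal bicharacteristics and the invariance of $(\Psi)$. It then solves a nonlinear system for the Taylor coefficients of a complex phase function, with separate constructions on and off $\st$. The proof below needs none of these steps and treats all cases together. It uses no result from \cite{de}, nor the Moyer--H\"ormander theorem. Besides the standard calculus, we quote only Egorov's theorem and the usual a priori estimate for solvable operators.

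The idea can be seen in the model $hD_t+i\varphi(t,x',hD_{x'})$, where $\varphi$ is real and goes from $+$ to $-$ as $t$ increases. If $\varphi$ were independent of $w=(x',\xi')$, then $\exp(\int\varphi\,dt/h)$ would be a solution. Taking $H$ somewhat larger than $h$, we could cut it off at the ends of the interval $J$ on which $\int\varphi\,dt$ is within $H$ of its maximum. On $J$ the size of $\varphi$ is essentially $H/|J|$. We show by averaging that, at a suitable $w$, each derivative in $w$ costs essentially at most a factor $1/|J|$. This suffices to freeze $w$ on a box large enough to hold a wave packet, whatever the order of the sign change. The additional terms at $\st$ are controlled by including two more parameters in the average.

The blowup comes from \cite{de}, and so does the observation that the vanishing conditions make the error terms small where the pseudomode is not negligible \cite[Lemma~6.1]{de}. Pseudomodes localized by their amplitudes appear in \cite{de:sub} and \cite{Bo}, and testing a symbol on boxes in phase space is a familiar principle, see \cite{Fe}. The one-variable estimate behind the averaging is a weak form of a lemma of Colombini, Jannelli and Spagnolo \cite{CJS}, as extended by Tarama \cite{Ta}; see also \cite{GG}. What we believe to be new is its use for choosing the bicharacteristic.

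Sect.~\ref{state} contains the statement and Sect.~\ref{examples} two examples. In Sect.~\ref{normform} we pass to a semiclassical estimate and choose coordinates. The bicharacteristic is selected in Sect.~\ref{choice}, the symbol is estimated on a box around it in Sect.~\ref{box}, and the pseudomodes are constructed in Sect.~\ref{modes}. Two real variable lemmas are proved in Sect.~\ref{lempf}, and the proof is completed in Sect.~\ref{pfsect}.

\section{Statement of results}\label{state}

Let $p$ vanish to order at least two on a nonradial involutive manifold $\st\subset T^*X\setminus0$ of codimension $d$, where $0<d<n-1$. As in \cite{de}, we conjugate with elliptic Fourier integral operators and work in coordinates $(x,y)\in\br^{n-d}\times\br^d$ for which
\[
\st=\{\eta=0\},\qquad \xi\ne0 .
\]
This does not affect microlocal solvability \cite[Proposition~26.4.4]{ho}, and all conditions below refer to these coordinates. We write $z=(x,\xi)$. The leaves of $\st$ are obtained by varying $y$, and the subprincipal symbol is
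$p_s=p_{m-1}+\frac i2(\partial_x\cdot\partial_\xi+\partial_y\cdot\partial_\eta)p$.

\begin{defn}\label{qdef}
Let $\omega\subset\st$ be open and let $k\ge2$ be the least order of vanishing of $p$ on $\omega$. If $k<\infty$, the \emph{extended subprincipal symbol} is
\[
q(z,y,\eta,\mu)=\sum_{k\le|\alpha|<2k}\mu^{|\alpha|-k}\partial_\eta^\alpha p(z,y,0)\frac{\eta^\alpha}{\alpha!}
+\sum_{|\alpha|<k}\mu^{|\alpha|}\partial_\eta^\alpha p_s(z,y,0)\frac{\eta^\alpha}{\alpha!}.
\]
If $k=\infty$, it is $q=p_s(z,y,\mu\eta)$. In both cases we write $q=q_0+\mu q_1+O(\mu^2)$ and call $q_0$ the \emph{reduced subprincipal symbol}.
\end{defn}

In the notation of \cite{de} we have $q=q_{s,k}$, $q_0=p_{s,k}$ and $\mu=\lambda^{-1/k}$.

\begin{defn}\label{psidef}
Let $\Gamma\subset\omega$ be a compact curve on which $y=y_0$, and let $\eta_0\in\br^d$, with $\eta_0=0$ if $k=\infty$. Condition $\sub_k(\Psi)$ is \emph{violated on} $\Gamma\times\{\eta_0\}$ if, for some smooth $a\ne0$, the curve is a null bicharacteristic of $z\mapsto\re (aq_0)(z,y_0,\eta_0)$ along which $\im aq_0$ changes sign from $-$ to $+$.
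\end{defn}

The following conditions are imposed over $\omega$, for $\eta$ near $\eta_0$ and small $\mu>0$:
\begin{gather}
|\partial_yq|\le C|q|,\label{leaf}\\
\partial_\eta q_0=\partial_\eta q_1=0\quad\text{when } q_0=0.\label{dq}
\end{gather}
We shall also use two conditions on the rate of vanishing, with some $\varepsilon>0$:
\begin{align}
|\partial_\eta q_0|&\le C|q_0|^{1/k+\varepsilon}&&\text{on $\omega$ when }\eta=\eta_0,\label{grad}\\
|\partial^2_\eta q_0|&\le C|q_0|^{\varepsilon}&&\text{on $\omega$ when }\eta=\eta_0.\label{hess}
\end{align}
For $k=2$, the matrix in \eqref{hess} is the Hessian of $p$.

\begin{rem}\label{q1rem}
By \eqref{dq}, $q_1$ vanishes at the zeros of $q_0$ with $\eta=\eta_0$.
\end{rem}

This is clear if $\eta_0=0$. Otherwise $q_0$ is a constant plus a form of degree $k$ in $\eta$. At a zero of $q_0$ the form vanishes at $\eta_0$ by \eqref{dq} and Euler's identity, so $q_0$ vanishes at $s\eta_0$ for all $s$. Then \eqref{dq} shows that the polynomial $s\mapsto q_1(z,y,s\eta_0)$ is constant, and its value at $s=0$ is $0$.

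\begin{defn}
$P$ is \emph{microlocally solvable} at $\Gamma$ if, for some $N_0$, every $v\in H^{\mathrm{loc}}_{(N_0)}$ admits $u\in\mathcal D'$ with $\Gamma\cap\wf(Pu-v)=\emptyset$.
\end{defn}

\begin{thm}[Dencker]\label{mainthm}
Assume that $\sub_k(\Psi)$ is violated on $\Gamma\times\{\eta_0\}$ and that \eqref{leaf} and \eqref{dq} hold. If $\eta_0\ne0$, assume \eqref{grad}. If $k=2$, assume \eqref{hess}. Then $P$ is not microlocally solvable at $\Gamma$, and hence not locally solvable near the projection of\/ $\Gamma$ in $X$.
\end{thm}

This contains \cite[Theorem~2.15]{de}. Conditions \eqref{leaf} and \eqref{dq} are (2.27) and (2.26) there. Conditions \eqref{grad} and \eqref{hess} are weaker than (2.19) and (2.21) there, which also bound all derivatives along a gliding foliation. Of the assumption that $P$ is of subprincipal type we need only that the Hamilton field in Definition~\ref{psidef} has no zero on $\Gamma$, and the sign change already implies this.

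For $k=\infty$ the exponent in \cite[(2.26)]{de} degenerates. We read that condition as \eqref{dq}, that is, $\partial_\eta p_s=0$ at the zeros of $p_s$ in $\omega$, which is what it says at $\eta=0$ for every finite $k$. Example~\ref{driftex} shows that the theorem would be false without it.

\begin{rem}\label{solvrem}
Let $P$ be microlocally solvable at $\Gamma$, and let $X_0\Subset X$ be a neighborhood of its projection. By \cite[Lemma~26.4.5]{ho} there are an integer $\nu$ and a properly supported pseudodifferential operator $A$ with $\wf(A)\cap\Gamma=\emptyset$ such that
\begin{equation}\label{solvest}
\mn v_{(-N_0)}\le C\big(\mn{P^*v}_{(\nu)}+\mn v_{(-N_0-n)}+\mn{Av}_{(0)}\big),\qquad v\in C_0^\infty(X_0).
\end{equation}
We shall disprove this estimate. The same estimate serves for all curves near $\Gamma$, so the conclusion of Theorem~\ref{mainthm} also holds if its hypotheses are satisfied on curves arbitrarily close to $\Gamma$.
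\end{rem}

\section{Examples}\label{examples}

In both examples the variables are $(t,x,y)\in\br^3$, and $\st=\{\eta=0\}$ near $\xi=1$.

\begin{exe}
For $P=D_t+it(1+y)(D_x+D_y^2)$ we have $k=2$ and
\[
q=\tau+it(1+y)(\xi+\eta^2)-\mu t\eta .
\]
Theorem~\ref{mainthm} applies near $y=0$ with any $\eta_0$. For $y\ne0$ the quotient $q_0(y)/q_0(0)$ equals $1$ when $t=0$ and $1+y$ when $\tau=0$, so it has no continuous extension to $t=\tau=0$. Thus, for complex symbols, \eqref{leaf} does not give the smooth factorization stated in \cite[Lemma~2.4]{de}. We shall work with the inequality itself.
\end{exe}

\begin{exe}\label{driftex}
Let $b\in C^\infty$ be negative for $t<0$, zero on $[0,1]$ and positive for $t>1$. Regard $P=D_t+D_y+ib(t)D_x$ as a second order operator with $p=0$, so that $k=\infty$. On the curve $\Gamma$ given by $-1\le t\le2$, $x=y=\tau=0$, $\xi=1$, all hypotheses except \eqref{dq} hold. With $y-t$ as a new variable, $P$ becomes $D_t+ib(t)D_x$. In the set $|y|<1/4$ the function $b$ does not change sign when $y-t$ stays in an interval of length $1/4$. A partition of unity in $y-t$ and Fourier transformation in $x$ therefore show that $P$ is solvable near the projection of $\Gamma$.
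\end{exe}

\section{The normal form}\label{normform}

We may assume that $y_0=0$ and $\varepsilon\le1$. If $k=\infty$ we keep the symbol $q$, but let $k$ stand for $3$ in all formulas. Since $\partial_\eta q_0=0$ at $\eta=0$, condition \eqref{grad} is available in every case. Put
\[
h=\mu^k\le\mu^2,\qquad \op(B)=B(x,y,hD_x,hD_y/\mu),
\]
with the Kohn--Nirenberg quantization. Let $S$ be the space of functions with all derivatives bounded. A bounded family in $S$ gives uniformly bounded operators on $L^2$, whose norm is denoted by $\mn\cdot$. We write $\ls$ and $\simeq$ for inequality and equivalence up to constant factors. In this section $O(h)$ refers to all derivatives. Finally, we evaluate the factor $a$ of Definition~\ref{psidef} at $(y,\eta)=(0,\eta_0)$, so that it depends only on $z$, and set
\[
f=\ol{aq}.
\]

\begin{prop}\label{estprop}
If \eqref{solvest} holds, then there are $M$, $\chi\in C_0^\infty(\br^{2n})$ and a bounded family $Q$ in $S$ such that for small $\mu$
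\begin{equation}\label{scest}
\mn{\op(\chi)u}\le h^{-M}\mn{\op(Q)u}+h\mn u,\qquad u\in L^2 .
\end{equation}
In a fixed neighborhood of\/ $\Gamma\times\{\eta_0\}$ we have $\chi=1$ and
\begin{equation}\label{Qform}
Q=f-\frac{ih}{2\mu}\,\partial_y\cdot\partial_\eta f+O(h).
\end{equation}
\end{prop}

\begin{proof}
Choose $\chi$ so that $(x,y)\in X_0$, $a\ne0$ and $(z,y,0)\in\omega\setminus\wf(A)$ on its support, and extend $a$ to a function in $C_0^\infty$. The symbols $\chi(x,y,h\xi,h\eta/\mu)$ are bounded in $S^0_{1/2,0}$ and supported where $|\xi|\simeq1/h$ and $|\eta|\ls\mu|\xi|$. For $v=\op(\chi)u\in C_0^\infty(X_0)$ the calculus gives, modulo $O(h^\infty)\mn u$,
\[
\mn{Av}=0,\qquad \mn v_{(s)}\simeq h^{-s}\mn v,\qquad \mn{P^*v}_{(\nu)}\ls h^{-\nu}\mn{\op(\ol a)P^*v}.
\]
Hence \eqref{solvest} implies \eqref{scest} with $\op(Q)=h^{m-1}\op(\ol a)P^*\op(\chi)$.

The symbol of $P^*$ is $\ol p+\ol p_s-\frac i2(\partial_x\cdot\partial_\xi+\partial_y\cdot\partial_\eta)\ol p$ modulo $S^{m-2}$. We evaluate it at the frequency $(\xi,\mu\eta)/h$ and multiply by $h^{m-1}$. With $p$, $p_s$ and their derivatives taken at $(z,y,\mu\eta)$, Taylor's formula gives
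\[
h^{-1}p+p_s=q+O(h),\quad \partial_x\cdot\partial_\xi p=O(h),\quad
\partial_y\cdot\partial_\eta p=\frac h\mu\,\partial_y\cdot\partial_\eta q+O(h).
\]
Thus $Q$ is bounded in $S$ and satisfies \eqref{Qform}.
\end{proof}

Next we straighten the real part $r_\mu(z)=\re f(z,0,\eta_0,\mu)$. After shortening $\Gamma$ we may assume that it is an injective arc and still carries the sign change. Write $x=(t,x')$, $\xi=(\tau,\xi')$ and $w=(x',\xi')$. Apply Darboux' theorem at a point of $\Gamma$, with $\mu$ as a parameter, and extend the coordinates by the Hamilton flow of $r_\mu$. This gives symplectic embeddings $\kappa_\mu$ of a neighborhood of $\{t\in I_0,\ \tau=w=0\}$, smooth in $\mu$, such that $r_\mu\circ\kappa_\mu=\tau$ and $\kappa_0$ maps this segment onto $\Gamma$.

From now on $f$ denotes $f(\kappa_\mu(t,\tau,w),y,\eta,\mu)$. At $\tau=0$, $y=0$, $\eta=\eta_0$ we can write
\begin{equation}\label{coeff}
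f=i\varphi_0(t,w,\mu),\qquad \partial_\tau f=e(t,w,\mu),\qquad \partial_\eta f=b_0(t,w)+\mu b_1(t,w,\mu),
\end{equation}
with smooth coefficients, $\varphi_0$ real and $\re e=1$. The function $t\mapsto\varphi_0(t,0,0)$ changes sign from $+$ to $-$. At the points in \eqref{coeff}, conditions \eqref{grad} and \eqref{hess} give
\begin{equation}\label{rates}
|b_0|\ls|\varphi_0(t,w,0)|^{1/k+\varepsilon},\qquad
\mu^{k-2}|\partial_\eta^2f|\ls|\varphi_0(t,w,0)|^\varepsilon+\mu ,
\end{equation}
the second estimate being trivial for $k>2$. By \eqref{leaf} and Gronwall's inequality,
\begin{equation}\label{gron}
\big|f-f|_{y=0}\big|\ls|y|\,\big|f|_{y=0}\big| .
\end{equation}

The coefficient $\re b_1$ will make the pseudomodes drift along the leaves. The next lemma keeps the drift small.

\begin{lem}\label{driftlem}
For every $c>0$ there are a compact interval $I\subset I_0$ and a closed cube $W\subset\{|w|<c\}$ such that, for $w\in W$ and small $\mu\ge0$, the function $\varphi_0$ is positive at the left end of $I$ and negative at the right end, and $\int_I|b_1|\,dt<c$.
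\end{lem}

\begin{proof}
Let $\mathcal N=\{(t,w):\varphi_0(t,w,0)=0\}$, and let $\mathcal V=\partial_\mu\kappa_\mu(t,0,w)|_{\mu=0}$. Differentiation in $\mu$ gives
\[
b_1(t,w,0)=\ol{a\,\partial_\eta q_1}+\mathcal V\big(\ol{a\,\partial_\eta q_0}\big),\qquad \mathcal Vr_0=-\re aq_1 .
\]
On $\mathcal N$ we have $q_1=\partial_\eta q_1=0$ by \eqref{dq} and Remark~\ref{q1rem}. So there $\mathcal V$ is tangent to $\{r_0=0\}$, and $|b_1(t,w,0)|\ls|db_0|$. Since $b_0=0$ on $\mathcal N$, we have $db_0=0$ almost everywhere on $\mathcal N$.

By Fubini's theorem there is therefore a $w_*$, arbitrarily close to $0$, such that $b_1(t,w_*,0)=0$ for almost all zeros $t$ of $\varphi_0(\cdot,w_*,0)$. This function still goes from $+$ to $-$. Hence it vanishes on an interval, possibly a point, that has positive values arbitrarily close on its left and negative values arbitrarily close on its right. Take $I$ slightly larger than this interval and $W$ a small cube around $w_*$.
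\end{proof}

The constant $c$ will be fixed in Sect.~\ref{box}. The change of coordinates is quantized as follows.

\begin{rem}\label{egorov}
Let $\kappa$ be a symplectic embedding in $\br^{2(n-d)}$ of a neighborhood of a compact convex set $K$. Then there are unitary operators $\mathcal U$, acting in $x$ only, such that $\mathcal U^*\op(B)\,\mathcal U=\op(B^\kappa)$ for $B\in S$. Here $B^\kappa$ is bounded in $S$, and $B^\kappa=B\circ\kappa+O(h)$ for $z$ near $K$. This is uniform when $B$ is bounded in $S$ and $\kappa$ varies in a compact family.
\end{rem}

Indeed, if $0\in K$, then $(\kappa(sz)-\kappa(0))/s$ deforms $\kappa-\kappa(0)$ to a linear symplectic map. So near $K$ the map $\kappa$ is the time one map of a time dependent Hamiltonian, which can be cut off to have compact support. We let $\mathcal U$ be its semiclassical propagator and apply Egorov's theorem \cite[Theorem~11.1]{Zw}, with $(y,\eta)$ as parameters.

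\section{The choice of bicharacteristic}\label{choice}

From here on all objects depend on a parameter $\Lambda\to\infty$. We write $A\la B$ if $A\le C_\delta\Lambda^\delta B$ for every $\delta>0$. A family of functions is called \emph{tame} if each of its derivatives, including that of order zero, is uniformly $\la1$. A cube means a product of compact intervals. The next two lemmas are proved in Sect.~\ref{lempf}. The first is an interpolation inequality of the Landau--Kolmogorov type.

\begin{lem}\label{intlem}
Let $g$ be a family of smooth functions on a fixed cube, with $|\partial^\alpha g|\le C_\alpha\Lambda^L$ for some $L$ and all $\alpha$. If $\mn g_{L^1}\la1$, then $g$ is tame, with constants depending only on those in the assumptions.
\end{lem}

\begin{lem}\label{genlem}
Let $\varphi(t,v)$ be a bounded family of real functions in $C^\infty(I\times\mathcal C)$, where $\mathcal C$ is a fixed cube, and let $L>0$. Then there are points $v_\Lambda\in\mathcal C$ such that
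\[
\sup_J|\partial_v^\alpha\varphi(\cdot,v_\Lambda)|\la|J|^{-|\alpha|}\Big(\sup_J|\varphi(\cdot,v_\Lambda)|+\Lambda^{-L}\Big),\qquad|\alpha|\le k,
\]
uniformly for all intervals $J\subset I$.
\end{lem}

We introduce a variable $\zeta\in\br^d$, which will be $\mu(\eta-\eta_0)$, and put
\[
\varphi(t,w,\mu,\zeta)=\varphi_0+\varphi_1\cdot\zeta,\qquad\text{where}\quad i\varphi_1=b_1-e\re b_1 .
\]
Since $\re e=1$, the function $\varphi$ is real. Let $\mu_1=\Lambda^{-30/\varepsilon}$. We apply Lemma~\ref{genlem} to $\varphi$ with $\Lambda^{-L}=\mu_1^k$ and
\[
v=\big(w,\ \mu/\mu_1,\ \zeta/(\mu_1^k\Lambda^7)\big)\in W\times[1,2]\times[0,1]^d .
\]
This selects a point $(w_0,\mu,\zeta_0)$. In particular $\mu$ and $h=\mu^k$ are now functions of $\Lambda$, and
\begin{equation}\label{sizes}
\mu^\varepsilon\simeq\Lambda^{-30},\qquad h^{1/2}\le\mu\ls\Lambda^{-30},\qquad|\zeta_0|\ls h\Lambda^7 .
\end{equation}
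We set $H=h\Lambda$.

\begin{prop}\label{choiceprop}
For large $\Lambda$ there are an interval $J=[t_1,t_1+\ell]\subset I$ with $\ell\gs H^{1/2}$, points $t_-<t_+$ in $J$, and a symplectic Euclidean motion of the $w$ variables taking $w_0$ to $0$, with the following properties in the new variables. First,
\begin{equation}\label{signs}
\varphi(t_-,0,\mu,\zeta_0)\ge H/\ell,\qquad\varphi(t_+,0,\mu,\zeta_0)\le-H/\ell .
\end{equation}
Secondly, if $t\in J$, $|x'|\le h^{1/2}$, $|\xi'|\le h^{1/2}\Lambda^4$ and $|\zeta-\zeta_0|\le h\Lambda^4$, then
\begin{gather}
|\varphi(t,w,\mu,\zeta)|\la H/\ell,\label{phibd}\\
|\varphi_0(t,w,0)|\la\min\big(\mu\Lambda,\ (\mu\Lambda^4/\ell)^k\big).\label{phi0bd}
\end{gather}
\end{prop}

\begin{proof}
Let $F$ be a primitive of $\varphi(\cdot,w_0,\mu,\zeta_0)$. By Lemma~\ref{driftlem}, $F$ takes its maximum over $I$ at an interior point $t_0$, and this maximum exceeds the values at the ends by a fixed amount. Let $J$ be the component of $\{F\ge F(t_0)-H\}$ that contains $t_0$. Then $F=F(t_0)-H$ at both ends of $J$. The mean value theorem gives \eqref{signs}, and $F'(t_0)=0$ gives $H\ls\ell^2$.

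Lemma~\ref{intlem}, applied to $s\mapsto(F(t_1+\ell s)-F(t_0))/H$ on $[0,1]$, shows that $|F'|\la H/\ell$ on $J$. By Lemma~\ref{genlem} we therefore have, on $J\times\{(w_0,\mu,\zeta_0)\}$,
\begin{equation}\label{bern}
\mu^j|\partial_\mu^j\partial_w^\alpha\varphi|\la H\ell^{-1-j-|\alpha|}\quad(j+|\alpha|\le k),\qquad h\Lambda^7|\varphi_1|\la H\ell^{-2}.
\end{equation}
The unitary group acts symplectically on the $w$ space and transitively on its spheres. After a translation and a unitary map we may thus assume that $w_0=0$ and $\partial_{\xi'}\varphi(t_0,0,\mu,\zeta_0)=0$. Then $|\partial_{\xi'}\varphi|\ls\ell$ on $J$, and all derivatives of $\varphi$ are bounded. Together with \eqref{bern} this gives
\begin{align*}
\ell|\partial_{x'}\varphi|&\la\min(\ell,H/\ell)\le H^{1/2},&
\ell|\partial_{\xi'}\varphi|&\la\min(\ell^2,H/\ell)\le H^{2/3},\\
\ell|\partial_w^2\varphi|&\la\min(\ell,H/\ell^2)\le H^{1/3},&
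\ell|\varphi_1|&\la\min(\ell,\Lambda^{-6}/\ell)\le\Lambda^{-3}.
\end{align*}
By Taylor's formula, $\ell|\varphi(t,w,\mu,\zeta)|$ is then
\[
\la H+H^{1/2}h^{1/2}+H^{2/3}h^{1/2}\Lambda^4+H^{1/3}h\Lambda^8+h^{3/2}\Lambda^{12}+h\Lambda^4(\Lambda^{-3}+h^{1/2}\Lambda^4).
\]
Each term is $\ls H$ because $h\ls\Lambda^{-60}$, which proves \eqref{phibd}.

It follows that $|\varphi_0(t,w,0)|\la H^{1/2}+\mu+h\Lambda^7\ls\mu\Lambda$. For the other bound in \eqref{phi0bd}, we expand $\varphi(t,w,0,\zeta_0)$ in the second and third arguments around $(0,\mu)$, to order $k-1$. By \eqref{bern} the terms are $\la H\ell^{-k}$. The remainder is $O((\mu\Lambda^4)^k)$ since $|w|\ls\mu\Lambda^4$, and $\varphi-\varphi_0=O(h\Lambda^7)$. All of these are $\la(\mu\Lambda^4/\ell)^k$.
\end{proof}

We include the motion of Proposition~\ref{choiceprop} in $\kappa_\mu$. The resulting maps belong to a compact family.

\section{The rescaled symbol}\label{box}

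Let $Y(t)$ be the primitive of $\re b_1(t,0,\mu)$ that vanishes at $t_1$. By Lemma~\ref{driftlem} we have $|Y|<c$ on $J$. Let $\mathcal B$ be the cube where $0\le s\le1$ and all components of $(Z,\sigma,\Xi)$ lie in $[-c,c]$. Here $\sigma\in\br$, while $Z=(Z',Z'')$ and $\Xi=(\Xi',\Xi'')$ belong to $\br^{n-d-1}\times\br^d$. We define a map $\beta$ from $\mathcal B$ to phase space by
\begin{equation}\label{beta}
\begin{aligned}
t&=t_1+\ell s,& x'&=h^{1/2}Z',& y&=Y(t)+Z'',\\
\tau&=H\sigma/\ell-Y'(t)\cdot\zeta,\quad& \xi'&=h^{1/2}\Lambda^4\Xi',\quad& \eta&=\eta_0+\zeta/\mu,
\end{aligned}
\end{equation}
where $\zeta=\zeta_0+h\Lambda^4\Xi''$. The derivatives of $\beta$ are bounded uniformly in $\Lambda$. By \eqref{sizes} we have on its range
\begin{equation}\label{range}
|\zeta|+\ell|\tau|\ls h\Lambda^7,\qquad|\tau|+|w|+|\zeta|/\mu\ls h^{1/2}\Lambda^7\ls h^{1/3}\Lambda^{-3}.
\end{equation}
Let $s_\pm$ correspond to $t_\pm$.

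\begin{prop}\label{boxprop}
Let $c$ be small enough. Suppose that $(H/\ell)G$ is bounded in $C^\infty(\mathcal B)$ and that
\begin{equation}\label{Gform}
\frac H\ell\,G=\Big(f-\frac{ih}{2\mu}\,\partial_y\cdot\partial_\eta f\Big)\circ\beta+O(h)
\end{equation}
in the maximum norm. Then $G$ is tame. Moreover, the values $g(s)$ and $g_1(s)$ of $G$ and $\partial_\sigma G$ at $(Z,\sigma,\Xi)=0$ satisfy, for some $c_1>0$ and all large $\Lambda$,
\begin{equation}\label{gsigns}
|g_1|\ge1/2,\qquad\im(g/g_1)(s_-)\ge c_1,\qquad\im(g/g_1)(s_+)\le-c_1 .
\end{equation}
\end{prop}

\begin{proof}
Take a point in the range of $\beta$ and replace $y$ by $0$. We expand $f$ in $(\tau,\eta)$ around $(0,\eta_0)$. By \eqref{coeff} and the choice of $Y$ and $\varphi_1$,
\begin{equation}\label{fexp}
f|_{y=0}=eH\sigma/\ell+i\varphi(t,w,\mu,\zeta)+R,
\end{equation}
where, with $\partial_\eta^2f$ as in \eqref{rates},
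\[
|R|\ls|b_0||\zeta/\mu|+|\partial_\eta^2f||\zeta/\mu|^2+|\zeta/\mu|^3+|\tau|\big(|\tau|+|\zeta/\mu|\big)+|w||\zeta| .
\]
We estimate the first two terms by \eqref{rates} and \eqref{phi0bd}, and the others by \eqref{range}:
\begin{align*}
\ell|b_0||\zeta/\mu|&\la\mu\Lambda^4\,(\mu\Lambda)^\varepsilon\,h\Lambda^7/\mu\le h\mu^\varepsilon\Lambda^{12},\\
|\partial_\eta^2f||\zeta/\mu|^2&\ls h\Lambda^{14}\mu^{k-2}|\partial_\eta^2f|\la h\mu^\varepsilon\Lambda^{15},\\
|\zeta/\mu|^3+\ell|\tau|\big(|\tau|+|\zeta/\mu|\big)+|w||\zeta|&\ls h\mu\Lambda^{21}.
\end{align*}
Since $\mu^\varepsilon\simeq\Lambda^{-30}$, we obtain $\ell|R|\le h$ for large $\Lambda$. Now \eqref{phibd} gives $|f|\la H/\ell$ at $y=0$, and \eqref{gron} extends this to the range of $\beta$. By Lemma~\ref{intlem}, $G_0=(\ell/H)f\circ\beta$ is tame.

Differentiation of $G_0$ shows that
\[
\frac\ell H\,\frac h\mu\,(\partial_y\cdot\partial_\eta f)\circ\beta=\Lambda^{-4}\,\partial_{Z''}\cdot\partial_{\Xi''}G_0+O(h/H).
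\]
Hence $\Lambda|G-G_0|\la1$, and $\Lambda(G-G_0)$ is tame by Lemma~\ref{intlem}. In particular $G$ is tame.

At $(Z,\sigma,\Xi)=0$ we have $|y|<c$, so \eqref{fexp} and \eqref{gron} give
\[
g=i(\ell\varphi/H)\big(1+O(c)\big)+o(1),\qquad g_1=e+O(c)+o(1),
\]
with constants in $O(c)$ that are independent of $c$. Here $e$ is bounded, $\re e=1$ and $\im(i/e)=|e|^{-2}$. Thus \eqref{gsigns} follows from \eqref{signs} if $c$ is small.
\end{proof}

We fix such a $c$, small enough for the range of $\beta$ to correspond to points of the neighborhood in Proposition~\ref{estprop}.

\section{The pseudomodes}\label{modes}

\begin{prop}\label{modeprop}
Let $G$ be a polynomial in $(\sigma,\Xi)$ of fixed degree. Suppose that $G$ and $\Lambda^2\partial_\sigma^2G$ are tame on $\mathcal B$ and that \eqref{gsigns} holds, and put
\[
\mathcal G=G(s,Z,\Lambda^{-1}D_s,\Lambda^{-4}D_Z).
\]
Then for every $N$ and large $\Lambda$ there is a smooth $v$, supported where $0<s<1$ and $|Z|\le\Lambda^{-2}$, such that
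\begin{equation}\label{vest}
\mn v=1,\qquad\mn{\mathcal Gv}\ls\Lambda^{-N},\qquad\mn{D_s^jD_Z^\alpha v}\la\Lambda^{j+2|\alpha|}\quad\text{for all }j,\alpha .
\end{equation}
\end{prop}

\begin{proof}
Let $s_0$ be a point where a primitive of $\im(g/g_1)$ takes its maximum over $[s_-,s_+]$, and put
\[
E(s)=\exp\Big(-i\Lambda\int_{s_0}^sg/g_1\Big),\qquad s_-\le s\le s_+ .
\]
Then $|E|\le|E(s_0)|=1$. Since $g/g_1$ is tame, $|E|\ge1/2$ on an interval of length $\Lambda^{-2}$, so $\mn E\gs\Lambda^{-1}$. For the same reason the sign conditions in \eqref{gsigns} persist, with $c_1/2$, within the distance $2\gamma$ of $s_\pm$, where $\gamma=\Lambda^{-1/4}$. Therefore
\begin{equation}\label{decay}
|E(s)|\le\exp(-c_1\Lambda^{3/4}/2)\qquad\text{when }|s-s_\pm|\le\gamma .
\end{equation}

We use $V=\Lambda^2Z$ as a variable, so that $\Lambda^{-4}D_Z=\Lambda^{-2}D_V$. For $|V|\le1$, Taylor's formula gives
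\[
\mathcal G=g+g_1\Lambda^{-1}D_s+\Lambda^{-2}\mathcal R_0 ,
\]
where $\mathcal R_0$ is a polynomial in $\Lambda^{-1}D_s$ and $D_V$ with tame coefficients. Conjugation with $E$ replaces $\Lambda^{-1}D_s$ by $\Lambda^{-1}D_s-g/g_1$. Hence
\[
\Lambda E^{-1}\mathcal GE=g_1D_s+\Lambda^{-1}\mathcal R
\]
for a differential operator $\mathcal R$ with tame coefficients. Fix a nonzero $U_0(V)\in C_0^\infty(|V|<1)$ and solve the transport equations
\[
g_1D_sU_{j+1}=-\mathcal RU_j,\qquad U_{j+1}|_{s=s_0}=0,
\]
by integration. Every $U_j$ is tame and vanishes outside the support of $U_0$. The sum $U=\sum_{j\le N}\Lambda^{-j}U_j$ satisfies $U=U_0+o(1)$ and
\[
\mathcal G(EU)=\Lambda^{-N-2}E\,\mathcal RU_N .
\]

Choose $\psi\in C_0^\infty(s_-,s_+)$ equal to $1$ on $[s_-+\gamma,s_+-\gamma]$, with $|\psi^{(j)}|\ls\gamma^{-j}$, and let $v=\psi EU$. By \eqref{decay} the cutoff only produces errors that are $O(\Lambda^{-\infty})$. With norms taken in $(s,V)$ we thus have $\mn v\simeq\mn E$ and $\mn{\mathcal Gv}\ls\Lambda^{-N}\mn E$. Also $|D_s^jD_V^\alpha v|\la\Lambda^j|E|$. Returning to $Z$ and normalizing, we obtain \eqref{vest}.
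\end{proof}

\section{Proof of Lemmas \ref{intlem} and \ref{genlem}}\label{lempf}

\begin{proof}[Proof of Lemma~\ref{intlem}]
Fix $\alpha$ and $\delta>0$, and let $N$ be the dimension. For large $\Lambda$, every point lies in a subcube with sides $r=\Lambda^{-\delta}$. On this subcube let $T$ be a Taylor polynomial of $g$ of degree $j\ge|\alpha|+L/\delta$. Then $g-T$ and $\partial^\alpha(g-T)$ are bounded there. All norms on the polynomials of degree $j$ are equivalent, so by scaling
\[
|\partial^\alpha T|\ls r^{-|\alpha|-N}\big(\mn g_{L^1}+1\big)\la\Lambda^{\delta(|\alpha|+N)}
\]
on the subcube. Since $\delta$ is arbitrary, $|\partial^\alpha g|\la1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{genlem}]
Put $\theta=\Lambda^{-L}$. We first show that a bounded family of real smooth functions $\psi$ on a fixed compact interval satisfies
\begin{equation}\label{logder}
\int\frac{|\psi'|}{|\psi|+\theta}\la1 .
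\end{equation}
Fix $j\ge1$ and divide the interval into $O(\theta^{-1/j})$ parts of length at most $\theta^{1/j}$. On each part, a Taylor polynomial $T$ of degree $j$ satisfies $|\psi-T|+|\psi'-T'|\ls\theta$. So the integrand is $\ls1+|T'|/(|T|+\theta)$. The part splits into at most $2j$ intervals on which $|T|$ is monotone, and on each of these the integral of $|T'|/(|T|+\theta)$ is $\ls\log(1/\theta)$. The total is $O(\theta^{-1/j}\log(1/\theta))$, and \eqref{logder} follows since $j$ is arbitrary.

Now let
\[
\Phi(v)=\sum_{|\alpha|<k}\sum_i\int_I\frac{|\partial_{v_i}\partial_v^\alpha\varphi(t,v)|}{|\partial_v^\alpha\varphi(t,v)|+\theta}\,dt .
\]
If we integrate over $\mathcal C$, taking the variable $v_i$ first in the terms with index $i$, then \eqref{logder} gives $\int_{\mathcal C}\Phi\la1$. Let $v_\Lambda$ be a minimum point of $\Phi$, so that $\Phi(v_\Lambda)\la1$.

Let $J=[t_1,t_1+\ell]\subset I$, and let $m_j$ be $\theta$ plus the maximum of $|\partial_v^\alpha\varphi(t,v_\Lambda)|$ for $t\in J$ and $|\alpha|=j$. If $j<k$ and $|\alpha|=j+1$, then $\int_J|\partial_v^\alpha\varphi(t,v_\Lambda)|\,dt\le\Phi(v_\Lambda)m_j$. Thus the function
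\[
[0,1]\ni s\mapsto\ell\,\partial_v^\alpha\varphi(t_1+\ell s,v_\Lambda)/m_j
\]
has $L^1$ norm $\la1$, and its derivatives are $O(1/\theta)$. By Lemma~\ref{intlem} it is $\la1$ everywhere. Hence $m_{j+1}\la m_j/\ell$, and the lemma follows by induction.
\end{proof}

\section{The proof of Theorem \ref{mainthm}}\label{pfsect}

Suppose that $P$ is microlocally solvable at $\Gamma$. Then \eqref{scest} holds, by Remark~\ref{solvrem} and Proposition~\ref{estprop}. Make the choices of Sects.~\ref{choice} and~\ref{box}, and apply Remark~\ref{egorov} to $\kappa=\kappa_\mu$. We obtain
\begin{equation}\label{final}
\mn{\op(\chi^\kappa)u}\le h^{-M}\mn{\op(Q^\kappa)u}+h\mn u .
\end{equation}
Fix $N\ge3$ with $N>3M$, and let $T$ be the Taylor polynomial of $Q^\kappa$ in $(\tau,\xi',\eta-\eta_0)$ of degree $N-1$. We test \eqref{final} on
\[
u(t,x',y)=C_\Lambda\exp\Big(\frac ih\big(\mu\,\eta_0\cdot y+\zeta_0\cdot(y-Y(t))\big)\Big)\,v(s,Z),
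\]
where $s$ and $Z$ are given by \eqref{beta} and $C_\Lambda$ is chosen so that $\mn u=\mn v$. Under this substitution, the components of
\[
\mathcal D=(hD_t,\ hD_{x'},\ hD_y/\mu-\eta_0)
\]
become the expressions for $\tau$, $\xi'$ and $\eta-\eta_0$ in \eqref{beta}, with $\sigma$ replaced by $\Lambda^{-1}D_s$ and $\Xi$ by $\Lambda^{-4}D_Z$. Thus the differential operator $\op(T)$ becomes $(H/\ell)\mathcal G$, where
\[
(H/\ell)\,G=T\circ\beta+O(h).
\]
The error arises when $hD_t$ falls on $Y'$ in the powers of $\tau$. Both terms on the right are polynomials in $H\sigma/\ell$ and $\Xi$ with coefficients bounded in $C^\infty$. Since $H/\ell\ls\Lambda^{-2}$, it follows that $\Lambda^2\partial_\sigma^2G$ is tame. By \eqref{range} we have $(T-Q^\kappa)\circ\beta=O(h^{N/3})$, so \eqref{Qform} gives \eqref{Gform}.

Propositions~\ref{boxprop} and~\ref{modeprop} now apply. As $h$ is comparable to a fixed negative power of $\Lambda$, they give $v$ such that $\mn u=1$ and $\mn{\op(T)u}\ls h^N$. By \eqref{vest} and \eqref{range} we also have $\mn{\mathcal D^\alpha u}\ls h^{|\alpha|/3}$ for all $\alpha$. Taylor's formula gives
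\[
\op(Q^\kappa-T)=\sum_{|\alpha|=N}\op(R_\alpha)\,\mathcal D^\alpha
\]
with $R_\alpha$ bounded in $S$, and therefore $\mn{\op(Q^\kappa)u}\ls h^{N/3}$.

On the support of $u$, the value of $\chi^\kappa$ at $(\tau,\xi',\eta)=(0,0,\eta_0)$ is $1+O(h)$. The same expansion, with remainder of order one, then gives $\mn{\op(\chi^\kappa)u-u}\ls h^{1/3}$. So \eqref{final} implies $1\ls h^{N/3-M}+h^{1/3}$, which is false for large $\Lambda$. Hence $P$ is not microlocally solvable at $\Gamma$. By \cite[Theorem~26.4.2]{ho} it is then not locally solvable at the projection of $\Gamma$. \qed

\end{document}
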